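\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the Allee trichotomy]{Nowhere to linger: a short proof of the trichotomy for Allee effects in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When fitness rises with density and the environment fluctuates, a population may be doomed, may grow without bound, or may meet either fate depending on its initial density and on chance. Roth and Schreiber showed that the geometric means of fitness at zero and at infinite density decide among these alternatives. We give a one-page proof of their trichotomy that uses no stopping times, martingales, zero--one laws, or invariant measures. The law of large numbers settles the behavior at extreme densities, and a maximum principle settles the rest. The proof also shows that their accessibility hypothesis fails only when some positive density is an equilibrium in almost every environment. We make explicit a moment condition that their proof uses tacitly and that cannot be omitted. Short proofs of extinction and persistence criteria for non-monotone fitness are included.
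\end{abstract}

\section{Introduction}

Scarce mates and satiable predators can leave individuals worse off in sparse populations than in crowded ones \citep{CBG08}. In a constant environment, such an Allee effect may create a threshold density separating extinction from growth \citep{D89,S03}. In a fluctuating environment the threshold can be crossed in either direction \citep{D02,LB03}, and the fate of the population becomes a matter of probability. \citet{RS14} studied this question for the models
\begin{equation}\label{eq:model}
X_{t+1}=X_t\,f(X_t,\xi_{t+1}),
\end{equation}
in which $X_t$ is the density, $\xi_t$ the environment, and $f$ the fitness. Their main theorem (Theorem 3.2; all numbers refer to the arXiv version) treats fitness that increases with density. It gives criteria for extinction, for unbounded growth, and for conditional persistence. In the last case it shows that almost every trajectory tends to $0$ or $\infty$, provided these states are accessible.

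Their proof has two parts. Trajectories are first compared with products of independent random variables. Accessibility is then turned into almost sure convergence by the strong Markov property and L\'evy's zero--one law. \citet{S17} takes the same route for structured populations. Related dichotomies are known for random invertible maps in one dimension. \citet{GH17} obtain one from stationary measures of the inverse system, and \citet{G20} from the convergence of conditional probabilities.

We keep the comparison with products, which is not new, and state it so that one induction serves all three cases. We replace the second part. The probability that a population tends to neither $0$ nor $\infty$ is, as a function of the initial density, equal to its own average after one time step. If it is not identically zero, the largest density at which it peaks can never move up, and the smallest can never move down. Since fitness increases with density, neither can move at all, and this contradicts accessibility.

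Section 2 fixes notation. Section 3 states and illustrates the trichotomy, Section 4 adds two results for non-monotone fitness, and Section 5 compares the argument with earlier ones. Proofs are in the Appendix, where Sections \ref{sec:lemma} and \ref{sec:main} contain the entire proof of the trichotomy.

\section{Model, assumptions, and definitions}

We work under the two standing assumptions of \citet{RS14}.
\begin{description}
\item[Independent environments] $\xi,\xi_1,\xi_2,\dots$ are independent and identically distributed in a separable metric space $E$.
\item[Continuous fitness] $f:[0,\infty)\times E\to[0,\infty)$ is continuous.
\end{description}
Write $F(x,\xi)=xf(x,\xi)$, and let $\Prob_x$ denote probability when $X_0=x$. Put $\log 0=-\infty$ and $\log^\pm z=\max\{\pm\log z,0\}$. Expectations may be infinite, and an inequality involving one includes the assertion that it is defined. ``Increasing'' is meant in the weak sense.

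A Borel set $B\subset[0,\infty)$ is \emph{invariant} if $F(x,\xi)\in B$ almost surely for each $x\in B$. A set $A\subset[0,\infty]$ is \emph{accessible from $B$} if
\[
\inf_{x\in B}\Prob_x[X_t\in U\text{ for some }t\ge0]>0
\]
for every neighborhood $U$ of $A$ in $[0,\infty]$. A density $c\in(0,\infty)$ is a \emph{positive equilibrium} if $f(c,\xi)=1$ almost surely.

\section{Positive density dependence}

Suppose that $f$ is increasing in $x$, and let $f_\infty(\xi)=\lim_{x\to\infty}f(x,\xi)$. The third case of the trichotomy involves the moment condition
\begin{description}
\item[M] $\E[\log^+f(a,\xi)]<\infty$ and $\E[\log^-f(b,\xi)]<\infty$ for some $a,b\in(0,\infty)$.
\end{description}
By monotonicity, \textbf{M} is automatic when $\E[\log f(0,\xi)]$ and $\E[\log f_\infty(\xi)]$ are finite.

\begin{theorem}\label{thm:main}
Let $f$ be increasing in $x$.
\begin{description}
\item[Extinction] If $\E[\log f_\infty(\xi)]<0$, then $\Prob_x[X_t\to0]=1$ for every $x\ge0$.
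\item[Unbounded growth] If $\E[\log f(0,\xi)]>0$, then $\Prob_x[X_t\to\infty]=1$ for every $x>0$.
\item[Conditional persistence] If $\E[\log f(0,\xi)]<0<\E[\log f_\infty(\xi)]$ and \textnormal{\textbf{M}} holds, then
\begin{equation}\label{eq:ends}
\lim_{x\to0}\Prob_x[X_t\to0]=1\quad\text{and}\quad\lim_{x\to\infty}\Prob_x[X_t\to\infty]=1.
\end{equation}
In this case the following are equivalent:
\begin{enumerate}
\item[(i)] $\{0,\infty\}$ is accessible from $(0,\infty)$;
\item[(ii)] there is no positive equilibrium;
\item[(iii)] $\Prob_x[X_t\to0\text{ or }X_t\to\infty]=1$ for every $x>0$.
\end{enumerate}
\end{description}
\end{theorem}

The first two cases, the limits \eqref{eq:ends}, and the implication (i)$\Rightarrow$(iii) make up Theorem 3.2 of \citet{RS14}. Condition (ii) is an addition.

\begin{remark}\label{rem:M}
\citet{RS14} do not state \textbf{M}, but they use it. Their proof selects a positive density at which mean log fitness is negative, and does the same for $1/X_t$. These choices are possible exactly when \textbf{M} holds. A stronger form of \textbf{M} is assumption A5 of \citet{S17}.

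Without \textbf{M} the statement is false. Take $f(x,\xi)=\frac12+x\xi$ with $\Prob[\xi>u]=1/\log u$ for $u\ge e$, so that $\E[\log f(0,\xi)]<0$ and $f_\infty=\infty$. If $X_0=x>0$, then $X_t\ge2^{-t}x$, and hence $X_{t+1}\ge4^{-t}x^2\xi_{t+1}$. By the second Borel--Cantelli lemma, $\xi_{t+1}>5^t$ infinitely often. Thus $\Prob_x[X_t\to0]=0$ for every $x>0$.
\end{remark}

Condition (ii) can be checked by inspection. In the mate-limitation model $f=\lambda x/(h+x)$ with log-normal $\lambda$ and $h$, conditional persistence occurs when $\E[\log\lambda]>0$. Then (iii) holds unless $\lambda=1+h/c$ almost surely for some constant $c>0$. In the predator-saturation model $f=\exp(r-P/(h+x))$ with normal $r$ and log-normal $P$ and $h$, conditional persistence occurs when $0<\E[r]<\E[P/h]$. Then (iii) holds unless $P=r(h+c)$ almost surely for some constant $c>0$. In both models $\log f(1,\xi)$ is integrable, so \textbf{M} holds. The same is true of the model of \citet{LB03}, for which $f_\infty=\infty$.

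\section{Positive and negative density dependence}

The two results of this section allow non-monotone fitness. Neither is needed for Theorem~\ref{thm:main}.

\subsection{Extinction}

\begin{theorem}\label{thm:ext}
Suppose that $\E[\log f(0,\xi)]<0$ and that $\E[\log^+\max_{x\le a}f(x,\xi)]<\infty$ for some $a>0$. Then $\Prob_x[X_t\to0]\to1$ as $x\to0$. If $\{0\}$ is accessible from an invariant set $B$, then $\Prob_x[X_t\to0]=1$ for every $x\in B$.
\end{theorem}

This is Theorem 4.1 of \citet{RS14}, without their assumption that $f$ increases near $0$. Under that assumption, the moment condition reduces to the first half of \textbf{M}. Their proof uses it, and Remark~\ref{rem:M} shows that it cannot be dropped here either.

\subsection{Persistence}

Let $\Pi_t(A)$ be the fraction of the times $0,\dots,t-1$ at which the density lies in $A$.

\begin{theorem}\label{thm:pers}
Suppose that $\E[\log f(0,\xi)]>0$ and that $\E[\sup_{x>x_c}\log f(x,\xi)]<0$ for some $x_c>0$. Let $B\ni0$ be an invariant set with
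\begin{equation}\label{eq:L2}
\sigma^2:=\sup_{x\in B}\E[(\log f(x,\xi))^2]<\infty.
\end{equation}
Then there is a constant $C$ such that, for all large $M$ and all positive $X_0=x\in B$,
\[
\liminf_{t\to\infty}\Pi_t([1/M,M])\ge1-\frac{C}{\log M}\quad\text{almost surely.}
\]
\end{theorem}

Theorem 4.4 of \citet{RS14} asserts persistence without \eqref{eq:L2}, and we do not claim that generality. Some further hypothesis is needed, since $f=2\max\{1-x,0\}$ satisfies the other two and sends $1$ to $0$. Condition \eqref{eq:L2} is assumption A4 of \citet{SBA11}, whose proof they invoke. It holds, on all sufficiently large intervals $B=[0,R]$, for the predator-saturation model to which they apply their theorem.

\section{Discussion}

The proof of Theorem~\ref{thm:main} separates what happens at extreme densities from what happens in between. At the extremes it compares the population with one whose fitness is frozen. This idea is in \citet{RS14}. It also appears in \citet[Lemma 3.1]{GH17}, who trace it to \citet{K94} and \citet{BM08}. Allowing the freezing level to be $0$ or $\infty$ makes the two unconditional cases instances of the conditional one. Reversing inequalities makes the auxiliary process $1/X_t$ unnecessary.

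The main simplification concerns intermediate densities. Earlier proofs follow a trajectory up to a random time, restart it, and pass to a limit of conditional probabilities. Ours looks one step ahead and applies Fatou's lemma. Following a maximizing sequence is a classical device, familiar from proofs of the Choquet--Deny lemma \citep[Chapter XI]{F71}. Compactness is also how \citet[Proposition 4.6]{RS14} produce a positive invariant set. Here the device is applied to the probability of non-convergence, and monotonicity turns the resulting invariant set into an equilibrium. Condition (ii) has precedents in \citet{GH17} and \citet{G20}, whose maps can move every point in both directions.

The two supplementary proofs also use familiar tools. The induction for Theorem~\ref{thm:ext} is the textbook argument for the minimality of hitting probabilities \citep[Section 1.3]{N97}. Theorem~\ref{thm:pers} follows from a Foster--Lyapunov drift estimate in place of limits of empirical measures. For bounded log fitness on a compact state space, \citet{BS19} obtain sharper estimates from a different Lyapunov function.

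Independence plays different roles in the two steps. With Birkhoff's theorem in place of the law of large numbers, the first two cases of Theorem~\ref{thm:main} and the limits \eqref{eq:ends} hold in any stationary ergodic environment. The implication (ii)$\Rightarrow$(iii) does not. If $f=x\xi$ and $\xi_t$ alternates between $2$ and $1/2$ with a random phase, there is no positive equilibrium, yet the trajectory from $2^{-1/3}$ is periodic with probability $1/2$. It is natural to ask which correlated environments preserve this implication.

\section{Appendix}

We use the strong law of large numbers in the following form: averages of independent, identically distributed variables converge almost surely to their mean whenever it is defined in $[-\infty,\infty]$.

\subsection{Freezing the fitness}\label{sec:lemma}

\begin{lemma}\label{lem:freeze}
Let $g:E\to[0,\infty]$ be measurable, let $W_0=1$ and $W_t=g(\xi_1)\cdots g(\xi_t)$, and let $x>0$ and $c\in[0,\infty]$.
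\begin{enumerate}
\item[(a)] If $\E[\log g(\xi)]<0$ and $f(y,\cdot)\le g$ for all $y\le c$, then $\sup_tW_t<\infty$ almost surely, and $\Prob_x[X_t\to0]\ge\Prob[x\sup_tW_t\le c]$.
\item[(b)] If $\E[\log g(\xi)]>0$ and $f(y,\cdot)\ge g$ for all $y\ge c$, then $\inf_tW_t>0$ almost surely, and $\Prob_x[X_t\to\infty]\ge\Prob[x\inf_tW_t\ge c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the strong law gives $W_t\to0$ almost surely, so the supremum is finite. On the event $x\sup_tW_t\le c$,
\[
X_t\le xW_t\ \Longrightarrow\ X_t\le c\ \Longrightarrow\ X_{t+1}\le g(\xi_{t+1})X_t\le xW_{t+1}.
\]
By induction, $X_t\le xW_t\to0$. In (b), almost surely every $W_t$ is positive and $W_t\to\infty$, so the infimum is positive. The same induction applies with the inequalities reversed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\emph{Extreme densities.} Extinction is Lemma~\ref{lem:freeze}(a) with $c=\infty$ and $g=f_\infty$, the case $x=0$ being trivial. Unbounded growth is Lemma~\ref{lem:freeze}(b) with $c=0$ and $g=f(0,\cdot)$. In the third case, \textbf{M} and monotone convergence provide $a,b\in(0,\infty)$ with
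\[
\E[\log f(a,\xi)]<0<\E[\log f(b,\xi)].
\]
Apply the lemma with $g=f(c,\cdot)$, taking $c=a$ in part (a) and $c=b$ in part (b). The lower bounds tend to $1$ as $x\to0$ and $x\to\infty$, respectively, which proves \eqref{eq:ends}.

\medskip
\emph{Intermediate densities.} Clearly (iii) implies (i). Also (i) implies (ii), because a population started at a positive equilibrium stays there. It remains to show that if (iii) fails, then there is a positive equilibrium. For $x\ge0$ let
\[
q(x)=\Prob_x[X_t\text{ tends to neither }0\text{ nor }\infty].
\]
Integrating over $\xi_2,\xi_3,\dots$ first, Fubini's theorem shows that $q$ is measurable and
\begin{equation}\label{eq:mean}
q(x)=\E[q(F(x,\xi))].
\end{equation}
Suppose that $s=\sup q>0$. Call $c$ a \emph{peak} if $q(x_n)\to s$ for some sequence $x_n\to c$. The peaks form a closed set. Since $q(0)=0$ and, by \eqref{eq:ends}, $q$ tends to $0$ at both $0$ and $\infty$, this set is a nonempty compact subset of $(0,\infty)$.

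If $c$ is a peak, then almost surely so is $F(c,\xi)$. Indeed, with $x_n$ as above, the variables $s-q(F(x_n,\xi))$ are nonnegative, and by \eqref{eq:mean} their means $s-q(x_n)$ tend to $0$. By Fatou's lemma, their lower limit is $0$ almost surely. So $q$ tends to $s$ along a subsequence of $F(x_n,\xi)$, and $F(x_n,\xi)\to F(c,\xi)$ by continuity.

Let $c_-$ and $c_+$ be the smallest and largest peaks. Then $F(c_-,\xi)\ge c_-$ and $F(c_+,\xi)\le c_+$ almost surely. As $f$ is increasing,
\[
1\le f(c_-,\xi)\le f(c_+,\xi)\le1\quad\text{almost surely.}
\]
Thus $c_+$ is a positive equilibrium. \qed

\subsection{Proof of Theorem~\ref{thm:ext}}

By continuity, $g_c=\max_{x\le c}f(x,\cdot)$ decreases to $f(0,\cdot)$ as $c\downarrow0$. Monotone convergence gives $c>0$ with $\E[\log g_c(\xi)]<0$, and Lemma~\ref{lem:freeze}(a) yields the first assertion.

For the second, let $q(x)=\Prob_x[X_t\not\to0]$, which again satisfies \eqref{eq:mean}. Suppose that $s=\sup_Bq>0$. Choose $\eps>0$ with $q\le s/2$ on $[0,\eps)$, and let $p_n(x)=\Prob_x[X_t<\eps\text{ for some }t<n]$. We claim that
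\[
q\le s-\tfrac s2\,p_n\quad\text{on }B.
\]
This holds for $n=0$, as $p_0=0$. Assume it for $n$, and let $x\in B$. If $x<\eps$, the claim for $n+1$ reads $q(x)\le s/2$. Otherwise $p_{n+1}(x)=\E[p_n(F(x,\xi))]$, and the claim for $n+1$ follows from \eqref{eq:mean} and the invariance of $B$. Accessibility gives $\gamma>0$ with $\lim_np_n\ge\gamma$ on $B$. Hence $s\le s-s\gamma/2$, which is impossible. \qed

\subsection{Proof of Theorem~\ref{thm:pers}}

By \eqref{eq:L2}, $Y_t=\log X_t$ is finite almost surely. The same bound gives uniform integrability, so $r(x)=\E[\log f(x,\xi)]$ is continuous on $B$, with $|r|\le\sigma$. The hypotheses therefore provide $\eta,\ell>0$ such that, whenever $e^y\in B$,
\[
r(e^y)\ge\eta\ \text{ for }y<-\ell,\qquad r(e^y)\le-\eta\ \text{ for }y>\ell.
\]
Fix $L\ge\ell$ and set $V(y)=\sqrt{L^2+y^2}$. Then $V'$ has the sign of $y$, $|V'(y)|\le\min\{1,|y|/L\}$, and $V''\le1/L$. Moreover, $|V'(y)|\ge1/2$ for $|y|>L$. For $e^y\in B$, Taylor's formula gives
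\begin{align*}
D(y)&:=\E[V(y+\log f(e^y,\xi))]-V(y)\le V'(y)\,r(e^y)+\frac{\sigma^2}{2L}\\
&\phantom{:}\le\frac{\ell\sigma+\sigma^2/2}{L}-\frac\eta2\,\mathbf 1_{\{|y|>L\}}.
\end{align*}
The variables $V(Y_{t+1})-V(Y_t)-D(Y_t)$ are martingale differences with second moments at most $\sigma^2$. Averages of martingale differences with bounded second moments tend to $0$ almost surely \citep[Chapter VII]{F71}. Since $V\ge0$, it follows that
\[
\liminf_{t\to\infty}\frac1t\sum_{k<t}D(Y_k)\ge0\quad\text{almost surely.}
\]
Inserting the bound on $D$ proves the theorem, with $M=e^L$ and $C=(2\ell\sigma+\sigma^2)/\eta$. \qed

\end{document}
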